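\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[title,titletoc,toc]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\lap}{\triangle}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Ricci Curvature for Noncommutative Tori\\ of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

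\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
We determine the Ricci density of a noncommutative $n$-torus for every $n\geq2$ and every Riemannian metric. If the entries of the metric commute with each other, the density is given by one explicit matrix valued function of three variables. This function is elementary for conformally flat metrics, and it specializes to the known formulas in dimension three. We use it to show that the classical obstructions to positive curvature on tori fail in the noncommutative case. For an irrational torus, a conformally flat metric of positive scalar curvature exists if and only if $n\geq5$, and one whose Ricci density has positive trace exists if and only if $n\geq25$. For $n\geq30$ the Ricci density itself can be positive. In every dimension, a conformally flat metric with vanishing Ricci density is flat.
\end{abstract}

\tableofcontents

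\section{Introduction}

The local spectral geometry of curved noncommutative tori began in dimension two, with the Gauss--Bonnet theorem of \cite{CT} and the scalar curvature formulas of \cite{CM,FK2}. Scalar curvature is now available in all dimensions. It was computed for conformally flat metrics in \cite{FK4,Liu,GK,NSZ} and for the functional metrics $g_{ij}(h)$ in \cite{GK}. Ha and Ponge \cite{HP} defined the Laplacian on functions for an arbitrary Riemannian metric, and Sukochev and Zanin \cite{SZ} obtained its heat expansion. Much less is known about Ricci curvature. Floricel, Ghorbanpour and Khalkhali \cite{FGK} gave a spectral definition and evaluated it for conformally flat two tori. Dong, Ghorbanpour and Khalkhali \cite{DGK} evaluated it on three tori for the two families
\begin{equation}\label{families}
e^{-2h}(dx^2+dy^2+dz^2),\qquad e^{-2h}(dx^2+dy^2)+dz^2 .
\end{equation}
To our knowledge these are the only curved cases that have been computed.

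In this paper we remove the restrictions on the dimension and on the metric. The definition comes from the Weitzenb\"ock formula $\lap_1=\nabla^*\nabla+\mathrm{Ric}$. On a closed $n$-manifold it implies that the second heat densities of the Laplacians on functions and on 1-forms satisfy \cite{Gilkey}
\[
a_2(\lap_0)\otimes 1_n-a_2(\lap_1)=(4\pi)^{-n/2}\,\mathrm{Ric}.
\]
On a noncommutative torus, $R=a_2(\lap_0)$ is called the scalar curvature and the left hand side is the Ricci density $\Ric$. Theorem \ref{general} computes $\Ric$ for an arbitrary metric, as an average over the unit sphere of divided differences of one power function (the logarithm if $n=2$). When the entries of the metric commute, Theorem \ref{commuting} reduces this to
\[
\Ric=(4\pi)^{-n/2}\sum_{i,j}\Phi^{ij}(g^{-1})[\delta_i,\delta_j],
\]
where $\Phi^{ij}$ is an explicit function of three positive matrices. This covers all functional metrics, in particular both families \eqref{families}.

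The formulas are short enough to decide questions of sign. An ordinary torus has no metric of positive scalar curvature \cite{GL}, and hence none of positive Ricci curvature. Theorem \ref{sign} shows that noncommutative tori behave differently. For conformally flat metrics on a torus with an irrational deformation parameter, the outcome is as follows.
\begin{center}
\begin{tabular}{c|c|c}
condition & impossible for & realized for\\ \hline
$R>0$ & $n\leq4$ & $n\geq5$\\
$\tr\Ric>0$ & $n\leq24$ & $n\geq25$\\
$\Ric>0$ & $n\leq24$ & $n\geq30$
\end{tabular}
\end{center}
The first line holds for every torus that is not commutative. The first two lines differ because $\tr\Ric$ is no longer a multiple of $R$. We do not settle the last line for $25\leq n\leq29$.

Several of our tools come from earlier work. The proof of the heat expansion follows the Fourier basis and Poisson summation argument of \cite{SZ}, with Duhamel's formula as in \cite{IM} in place of resolvents. Keeping derivations unexpanded inside the functional calculus is an idea of \cite{NSZ}, and the Gaussian integrals over simplices that we meet are the $T$-functions of \cite{GK}. Our formulas for $R$ are thus reformulations of results in those papers. What is new is the treatment of 1-forms, where the principal symbol need not be scalar, and the results on signs. Dilatons proportional to a projection were considered in \cite{CM,Fa}, and the sign of the total scalar curvature in dimension four was found in \cite{FK4}.

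The plan of the paper is the following. Section \ref{prelim} constructs the Laplacians and proves the heat expansion. Section \ref{secgeneral} treats arbitrary metrics and Section \ref{secconformal} conformally flat ones. Section \ref{secsign} is devoted to positivity. Appendix \ref{appnum} contains one numerical inequality, and Appendix \ref{appthree} compares our functions with those of \cite{DGK}.

\section{Preliminaries}\label{prelim}

Throughout, $n\geq2$ and $m=n/2$. For an element $a$ of a $C^*$-algebra, $a>0$ means that $a$ is positive and invertible.

\subsection{Noncommutative tori and Riemannian metrics}

Let $\theta$ be a real skew-symmetric $n\times n$ matrix. The algebra $\A=C^\infty(\T^n_\theta)$ consists of the rapidly decreasing series in the monomials $U^\xi=U_1^{\xi_1}\cdots U_n^{\xi_n}$, $\xi\in\Z^n$, where the $U_j$ are unitaries with $U_kU_j=e^{2\pi i\theta_{jk}}U_jU_k$. It has a faithful trace $\varphi$, which extracts the constant term, and commuting derivations $\delta_j(U^\xi)=\xi_jU^\xi$. They satisfy $\varphi\circ\delta_j=0$ and $\delta_j(a)^*=-\delta_j(a^*)$. With two indices, $\delta_{ij}$ is the Kronecker symbol.

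A \emph{Riemannian metric} \cite{Ro,HP} is a matrix $g>0$ in $M_n(\A)$ such that $g$ and $G=g^{-1}$ have selfadjoint entries. Two volume densities are in use: $\nu=\exp(\frac12\tr\log g)$ in \cite{HP}, and $\nu=\pi^{-m}\int_{\R^n}e^{-\xi^TG\xi}d\xi$ in \cite{SZ}. We fix either one. Both equal $(\det g)^{1/2}$ if the entries of $g$ commute.

\subsection{De Rham complex and Laplacians}

The space of forms is $\A\otimes\Lambda\C^n$. Let $\varepsilon_j$ be exterior multiplication by the basis vector $e_j$, let $\iota_j=\varepsilon_j^*$, and write $\varepsilon(u)=\sum u_j\varepsilon_j$ and $\iota(u)=\sum u_j\iota_j$. Up to a factor $i$, which does not affect the Laplacian, the exterior derivative is $d=\varepsilon(\delta)$. We give forms the inner product $\varphi(b^*Wa)$, where
\begin{equation}\label{weight}
W=\nu^{1/2}\exp\Big(\sum_{i,j}(\log G)_{ij}\,\varepsilon_i\iota_j\Big)\nu^{1/2}.
\end{equation}
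The weight $W>0$ preserves degrees. In degrees $0$ and $1$ it equals $\nu$ and $\nu^{1/2}G\nu^{1/2}$, so the Laplacian on functions is that of \cite{HP,SZ}. If the entries of $g$ commute, $W$ is the classical weight $\nu\Lambda^kG$ in degree $k$. Otherwise \eqref{weight} is one possible extension to higher degrees, whose construction was left open in \cite{HP}. Theorem \ref{general} holds for any degree preserving $W>0$, so it does not depend on this choice.

Multiplication by $w=W^{1/2}$ is a unitary onto the space with the flat inner product $\langle a,b\rangle=\varphi(b^*a)$. It carries $d^*d+dd^*$ to $\lap=L(\delta,\delta)$, where
\[
L(u,v)=w^{-1}\iota(u)\,W\,\varepsilon(v)w^{-1}+w\,\varepsilon(u)\,W^{-1}\iota(v)w .
\]
We use the Friedrichs extension of $\lap$. For $\xi\in\R^n$ put
\[
\sigma(\xi)=L(\xi,\xi),\qquad X(\xi)=L(\xi,\delta)+L(\delta,\xi).
\]
Thus $\sigma(\xi)$ is a matrix over $\A$ and $X(\xi)$ is a first order operator. A subscript $k$ denotes restriction to $k$-forms. For the metrics \eqref{families}, $\lap_0$ and $\lap_1$ are the operators $\tilde\lap_{0,h}$ and $\tilde\lap_{1,h}$ of \cite{DGK}.

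\begin{lemma}\label{elliptic}
There is $c>0$ such that $\sigma(\xi)\geq c|\xi|^2$.
\end{lemma}
\begin{proof}
Let $|\xi|=1$, and write $\varepsilon=\varepsilon(\xi)$, $\iota=\iota(\xi)$ and $b=w^{-1}a$. Then $\langle\sigma a,a\rangle=\|w\varepsilon b\|^2+\|w^{-1}\iota Wb\|^2$. Since $\iota\varepsilon+\varepsilon\iota=1$,
\[
\|a\|^2=\langle Wb,b\rangle=\langle\varepsilon Wb,\varepsilon b\rangle+\langle\iota Wb,\iota b\rangle\leq C\|a\|\langle\sigma a,a\rangle^{1/2}.\qedhere
\]
\end{proof}

\subsection{The Ricci functional}

Let $\Sigma_l=\{s_0+\dots+s_l=1,\ s_a\geq0\}$ carry the measure $ds_1\cdots ds_l$. Differential operators act on matrices over $\A$ column by column.

\begin{proposition}\label{heat}
There are selfadjoint matrices $a_l(\lap_k)$ over $\A$ such that, for every matrix $F$ over $\A$ of size $\binom nk$,
\[
\Tr(Fe^{-t\lap_k})\sim(2\pi)^n\sum_{l\geq0}t^{l/2-m}\varphi\big(\tr(Fa_l(\lap_k))\big),\qquad t\to0^+.
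\]
With $\sigma=\sigma_k(\xi)$ and $X=X_k(\xi)$, the second density is
\begin{equation}\label{a2}
a_2(\lap_k)=\int_{\R^n}\Big(\int_{\Sigma_2}e^{-s_0\sigma}X\big(e^{-s_1\sigma}X(e^{-s_2\sigma})\big)ds-\int_{\Sigma_1}e^{-s_0\sigma}\lap_k(e^{-s_1\sigma})ds\Big)\frac{d\xi}{(2\pi)^n}.
\end{equation}
\end{proposition}
\begin{proof}
Write $P=\lap_k$ and $t=\epsilon^2$. Right multiplication by $U^\xi$ is unitary and replaces $\delta$ by $\delta+\xi$. Computing the trace in the Fourier basis gives
\[
\Tr(Fe^{-tP})=\sum_{\xi\in\epsilon\Z^n}\varphi\big(\tr(Fe^{-P_\xi}(1))\big),\qquad P_\xi=\sigma(\xi)+\epsilon X(\xi)+\epsilon^2P\geq0 .
\]
For $F=1$, the estimates below show that this sum is finite, so $e^{-tP}$ is trace class. Set $b_{-1}=0$, $b_0(s,\xi)=e^{-s\sigma}$ and
\[
b_l(s,\xi)=-\int_0^se^{-(s-s')\sigma}\big(Xb_{l-1}(s',\xi)+Pb_{l-2}(s',\xi)\big)ds'.
\]
By Duhamel's formula and Lemma \ref{elliptic}, every derivative of $e^{-s\sigma}$, $0\le s\le 1$, with respect to $\xi$ and the $\delta_j$ is bounded by a polynomial in $\xi$ times $e^{-cs|\xi|^2}$. Hence $b_l(1,\cdot)$ is a Schwartz function with values in matrices over $\A$. Moreover $b_l(s,\xi)=s^{l/2}b_l(1,\sqrt s\,\xi)$ and
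\[
(\partial_s+P_\xi)\sum_{l\leq N}\epsilon^lb_l=\epsilon^{N+1}(Xb_N+Pb_{N-1})+\epsilon^{N+2}Pb_N .
\]
By the scaling relation, the norm of the right side has integral $O(\epsilon^{N+1}(1+|\xi|)^{-N-1})$ over $0\leq s\leq1$. Since $e^{-sP_\xi}$ is a contraction, the same bound holds for the $L^2$ norm of $e^{-P_\xi}(1)-\sum_{l\leq N}\epsilon^lb_l(1,\xi)$. For $N\geq n$ these errors sum to $O(\epsilon^{N+1-n})$. Poisson summation now gives the expansion, with $a_l=(2\pi)^{-n}\int b_l(1,\xi)d\xi$. For $l=2$ this is \eqref{a2}. The $a_l$ are selfadjoint because the trace is real for $F=F^*$.
\end{proof}

\begin{definition}[\cite{FGK,DGK}]
The scalar curvature and the Ricci density are
\[
R=a_2(\lap_0)\in\A,\qquad \Ric=R\otimes1_n-a_2(\lap_1)\in M_n(\A).
\]
The Ricci functional is $F\mapsto\varphi(\tr(F\,\Ric))$.
\end{definition}

\subsection{Functional calculus and local computations}

Let $y$ be a tuple of commuting selfadjoint matrices over $\A$, and let $T_1,\dots,T_l$ be differential operators. For a product $\chi=\chi_0\otimes\dots\otimes\chi_l$ of smooth functions, define
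\[
\chi(y)[T_1,\dots,T_l]=\chi_0(y)\,T_1\big(\chi_1(y)\,T_2(\cdots T_l(\chi_l(y)))\big).
\]
The derivatives of $e^{it\cdot y}$ grow polynomially in $t$. Fourier inversion therefore extends this expression, linearly and continuously, to all functions $\chi$ that are smooth near $(\operatorname{Sp}y)^{l+1}$. Identities that are linear in $\chi$ can be checked on products. Matrix valued $\chi$ are treated entry by entry.

If the $T_a$ are elements of $\A$, we recover the contraction form of the rearrangement lemma \cite{Lesch,GK}. In terms of divided differences, one has for $h=h^*$ \cite{Lesch,GK}
\begin{equation}\label{chain}
\begin{aligned}
\delta_j(\chi(h))&=\chi^{[1]}(h)[\delta_j(h)],\\
\delta_i\delta_j(\chi(h))&=\chi^{[1]}(h)[\delta_i\delta_j(h)]+\chi^{[2]}(h)[\delta_i(h),\delta_j(h)]+\chi^{[2]}(h)[\delta_j(h),\delta_i(h)].
\end{aligned}
\end{equation}
For a function of three arguments numbered $0,1,2$, subscripts indicate which arguments are inserted. For example, $\chi_{011}=\chi(y_0,y_1,y_1)$.

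\section{Ricci density for arbitrary metrics}\label{secgeneral}

\subsection{The general formula}

For $\lambda_a>0$ put
\[
\cI(\lambda_0,\lambda_1)=\int_{\Sigma_1}\Big(\sum s_a\lambda_a\Big)^{-m}ds,\qquad
\cJ(\lambda_0,\lambda_1,\lambda_2)=\int_{\Sigma_2}\Big(\sum s_a\lambda_a\Big)^{-m-1}ds .
\]
These functions are elementary: $\cI=\Theta^{[1]}$ and $m\cJ=-\Theta^{[2]}$, where $\Theta(x)=x^{1-m}/(1-m)$ for $n>2$ and $\Theta=\log$ for $n=2$.

\begin{theorem}\label{general}
Let $g$ be any Riemannian metric on $\T^n_\theta$, and set
\[
D_k(\xi)=m\,\cJ(\sigma_k(\xi))[X_k(\xi),X_k(\xi)]-\cI(\sigma_k(\xi))[\lap_k].
\]
Let $\omega$ be the invariant probability measure on $S^{n-1}$. Then $a_2(\lap_k)=(4\pi)^{-m}\int D_k\,d\omega$ for every $k$. In particular,
\[
\Ric=(4\pi)^{-m}\int_{S^{n-1}}\big(D_0(\xi)\otimes1_n-D_1(\xi)\big)\,d\omega(\xi).
\]
\end{theorem}
\begin{proof}
Use polar coordinates in \eqref{a2}. In $\xi$, $\sigma$ is homogeneous of degree two and $X$ of degree one. The radial integrals are
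\[
\int_0^\infty\varrho^{n+1}e^{-\varrho^2x}d\varrho=\tfrac m2\Gamma(m)x^{-m-1},\qquad\int_0^\infty\varrho^{n-1}e^{-\varrho^2x}d\varrho=\tfrac12\Gamma(m)x^{-m},
\]
with $x=\sum s_a\lambda_a$. They converge with all derivatives on compact subsets of $x>0$, so by Lemma \ref{elliptic} they may be taken inside the brackets. Finally, the sphere has area $2\pi^m/\Gamma(m)$.
\end{proof}

\subsection{Metrics with commuting entries}

Suppose now that the entries of $g$ commute with each other. Nothing is assumed about their derivatives. The joint spectrum of the entries of $G$ is then a compact set of positive definite real symmetric matrices. For three such matrices $G_0,G_1,G_2$, put $\nu_a=(\det G_a)^{-1/2}$, $w_a=(\nu_aG_a)^{1/2}$, $G_s=\sum s_aG_a$, and
\[
\mathbf I=\int_0^1\det(sG_0+(1-s)G_2)^{-1/2}ds,\qquad\mathbf J=\int_{\Sigma_2}(\det G_s)^{-1/2}G_s^{-1}ds .
\]
For column vectors $u,v,\xi\in\R^n$ define
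\begin{align*}
\ell(u,v)&=\frac{\nu_1}{\nu_0}u^TG_1v,\qquad\qquad x_{01}(\xi,u)=\xi^T\Big(G_0+\frac{\nu_1}{\nu_0}G_1\Big)u,\\
M(u,v)&=\frac{\nu_2}{\nu_1}uv^TG_2+\frac{\nu_1}{\nu_0}G_0^{-1}\big((u^TG_1v)G_1-G_1vu^TG_1\big),\\
Y_{01}(\xi,u)&=x_{01}(\xi,u)1_n+u\xi^T(G_1-G_0)+\frac{\nu_1}{\nu_0}G_0^{-1}(G_1-G_0)\big((u^TG_1\xi)1_n-\xi u^TG_1\big).
\end{align*}
Define $x_{12}$ and $Y_{12}$ in the same way from $G_1,G_2$. Then set
\begin{align*}
\phi(u,v)&=\sqrt{\nu_0/\nu_2}\,\Big(\frac12\sum_{k,l}\mathbf J_{kl}\,x_{01}(e_k,u)x_{12}(e_l,v)-\mathbf I\,\ell(u,v)\Big),\\
\Psi(u,v)&=w_0\Big(\frac12\sum_{k,l}\mathbf J_{kl}\,Y_{01}(e_k,u)Y_{12}(e_l,v)-\mathbf I\,M(u,v)\Big)w_2^{-1},\qquad \Phi=\phi\,1_n-\Psi .
\end{align*}
We write $\Phi^{ij}=\Phi(e_i,e_j)$ and $\phi^{ij}=\phi(e_i,e_j)$.

\begin{theorem}\label{commuting}
If the entries of $g$ commute, then
\[
R=(4\pi)^{-m}\sum_{i,j}\phi^{ij}(G)[\delta_i,\delta_j],\qquad\Ric=(4\pi)^{-m}\sum_{i,j}\Phi^{ij}(G)[\delta_i,\delta_j].
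\]
Moreover, $\Phi$ satisfies
\begin{equation}\label{gauge}
\Phi^{ij}_{001}+\Phi^{ji}_{011}=0,
\end{equation}
and so does $\phi$.
\end{theorem}
\begin{proof}
Write $G=(G^{ij})$. Before conjugation by $w$, the Laplacian on functions is $\nu^{-1}\sum\delta_i\nu G^{ij}\delta_j$. The Laplacian of a 1-form $a$ has components
\[
\sum_{i,j}\delta_k\nu^{-1}\delta_i\nu G^{ij}a_j+\sum_{i,j,l,t}g_{kl}\,\nu^{-1}\delta_i\,\nu(G^{ij}G^{lt}-G^{it}G^{lj})\,\delta_ja_t ,
\]
where each derivation acts on everything to its right. Read the coefficients standing before, between and after the two derivations as functions of $G_0$, $G_1$ and $G_2$. Replace the outer derivation by $u$ and the inner one by $v$. The two operators then become $\ell(u,v)$ and $M(u,v)$.

Since $M_{000}(\xi,\xi)=(\xi^TG_0\xi)1_n$, both principal symbols are the scalar $\xi^TG\xi$. In the same notation, $X_0(\xi)$ and $X_1(\xi)$ correspond to
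\[
\ell_{001}(\xi,u)+\ell_{011}(u,\xi)=x_{01}(\xi,u),\qquad M_{001}(\xi,u)+M_{011}(u,\xi)=Y_{01}(\xi,u).
\]
Let $E_a=\xi^TG_a\xi$ and $e(x)=e^{-x}$. Then \eqref{a2} says that $(2\pi)^na_2(\lap_1)$ is obtained by applying to $[\delta_i,\delta_j]$ the value at $(u,v)=(e_i,e_j)$ of
\begin{equation}\label{gauss}
w_0\int_{\R^n}\Big(e^{[2]}(E_0,E_1,E_2)Y_{01}(\xi,u)Y_{12}(\xi,v)+e^{[1]}(E_0,E_2)M(u,v)\Big)d\xi\ w_2^{-1},
\end{equation}
and summing over $i,j$. Here $e^{[2]}=\int_{\Sigma_2}e^{-\xi^TG_s\xi}ds$, and $-e^{[1]}$ is the analogous integral over $\Sigma_1$. For a positive matrix $S$,
\[
\int e^{-\xi^TS\xi}d\xi=\frac{\pi^m}{\sqrt{\det S}},\qquad\int\xi_k\xi_le^{-\xi^TS\xi}d\xi=\frac{\pi^m(S^{-1})_{kl}}{2\sqrt{\det S}}.
\]
Hence \eqref{gauss} equals $\pi^m\Psi(u,v)$. The same computation for functions gives $\pi^m\phi(u,v)$.

To prove \eqref{gauge}, note that $Y_{aa}(\xi,u)=(\partial_uE_a)1_n$, where $\partial_u$ is the derivative in $\xi$ along $u$. In $\Psi_{001}(u,v)+\Psi_{011}(v,u)$, the integrand of \eqref{gauss} is therefore
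\[
\big(e^{[2]}(E_0,E_0,E_1)\partial_uE_0+e^{[2]}(E_0,E_1,E_1)\partial_uE_1\big)Y_{01}(\xi,v)+e^{[1]}(E_0,E_1)Y_{01}(u,v).
\]
This is $\partial_u\big(e^{[1]}(E_0,E_1)Y_{01}(\xi,v)\big)$, which integrates to zero. The proof for $\phi$ is the same.
\end{proof}

For functional metrics we can return to the form in which such results are usually stated.

\begin{corollary}\label{functional}
Let $G=G(h)$, where $h=h^*\in\A$ and $G(\cdot)$ is a smooth curve of positive definite real symmetric matrices. Put $G_a=G(t_a)$, $s=t_1-t_0$ and $t=t_2-t_1$. Then
\[
(4\pi)^m\Ric=\sum_{i,j}\Big(K^{ij}(h)[\delta_i\delta_j(h)]+H^{ij}(h)[\delta_i(h),\delta_j(h)]\Big),
\]
where
\[
K^{ij}=\frac{\Phi^{ij}_{001}+\Phi^{ji}_{001}}{2s},\qquad H^{ij}=\frac1{st}\Big(\Phi^{ij}_{012}+\frac{s\Phi^{ji}_{002}-t\Phi^{ij}_{002}}{s+t}\Big).
\]
Both functions extend smoothly to all arguments. Replacing $\Phi$ by $\phi$ gives $R$.
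\end{corollary}
\begin{proof}
Expand $\chi_0\delta_i(\chi_1\delta_j(\chi_2))=\chi_0\delta_i(\chi_1)\delta_j(\chi_2)+\chi_0\chi_1\delta_i\delta_j(\chi_2)$ by \eqref{chain}. Put $S^{ij}=\Phi^{ij}+\Phi^{ji}$, so that $S^{ij}_{000}=0$ by \eqref{gauge}. The coefficient of $\delta_i\delta_j(h)$ is $(\Phi^{ij}_{001}-\Phi^{ij}_{000})/s$, and its symmetric part is $K^{ij}$. The coefficient of $[\delta_i(h),\delta_j(h)]$ is a sum of divided differences, namely
\[
\frac{\Phi^{ij}_{012}-\Phi^{ij}_{011}-\Phi^{ij}_{002}+\Phi^{ij}_{001}}{st}-\frac{S^{ij}_{001}}{st}+\frac{S^{ij}_{002}}{t(s+t)}.
\]
By \eqref{gauge} this equals $H^{ij}$.
\end{proof}

\begin{remark}
For $\theta=0$, the operator $\lap$ is unitarily equivalent to the Hodge Laplacian. So $R$ is $(4\pi)^{-m}\nu/6$ times the classical scalar curvature, and $\Ric$ is $(4\pi)^{-m}\nu$ times the Ricci operator in an orthonormal frame.
\end{remark}

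\section{Ricci density for conformally flat metrics}\label{secconformal}

Let $g=e^{-2h}1_n$ with $h=h^*\in\A$, and write $G=f1_n$, $f=e^{2h}$. For $\lambda_0,\lambda_1>0$ put $\rho=(\lambda_1/\lambda_0)^{(m-1)/2}$ and
\[
x=\sqrt{\lambda_0\lambda_1}\,(\rho+\rho^{-1}),\quad A=\lambda_0\rho+\lambda_1\rho^{-1},\quad B=(\lambda_1-\lambda_0)\rho,\quad C=(\lambda_0-\lambda_1)\rho^{-1}.
\]
A prime denotes the same quantity for the pair $(\lambda_1,\lambda_2)$. With $\cI=\cI(\lambda_0,\lambda_2)$ and $\cJ=\cJ(\lambda_0,\lambda_1,\lambda_2)$, define
\begin{align*}
\phi&=\tfrac12\cJ\,xx'-\cI\sqrt{\lambda_0\lambda_2}\,\rho'/\rho,\\
\alpha&=\phi-\tfrac12\cJ\,(AA'+CB')+\cI\lambda_1\rho'/\rho,\\
\beta&=-\tfrac12\cJ\,(AB'+CA')-\cI\lambda_1\rho'/\rho,\\
\gamma&=-\tfrac12\cJ\,(AC'+BA'+BB'+CC'+nBC')+\cI\lambda_1\rho/\rho',
\end{align*}
and $\tau=n\alpha+\beta+\gamma$. All five functions are homogeneous of degree $1-m$.

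\begin{theorem}\label{conformal}
For $G=f1_n$ we have $\phi(u,v)=(u\cdot v)\phi$ and $\Phi(u,v)=\alpha(u\cdot v)1_n+\beta vu^T+\gamma uv^T$. Thus
\[
(4\pi)^m\Ric_{ij}=\delta_{ij}\sum_l\alpha(f)[\delta_l,\delta_l]+\beta(f)[\delta_j,\delta_i]+\gamma(f)[\delta_i,\delta_j],
\]
while $(4\pi)^mR=\sum_l\phi(f)[\delta_l,\delta_l]$ and $(4\pi)^m\tr\Ric=\sum_l\tau(f)[\delta_l,\delta_l]$.
\end{theorem}
\begin{proof}
For $G_a=\lambda_a1_n$ we have $\nu_a=\lambda_a^{-m}$, $\mathbf I=\cI$, $\mathbf J=\cJ1_n$ and $w_0w_1^{-1}=\rho$. Substitution gives $\sqrt{\nu_0/\nu_1}\,x_{01}=(\xi\cdot u)x$ and $\sqrt{\nu_0/\nu_2}\,\ell=(u\cdot v)\sqrt{\lambda_0\lambda_2}\,\rho'/\rho$, together with
\begin{align*}
w_0Y_{01}(\xi,u)w_1^{-1}&=A(\xi\cdot u)1_n+Bu\xi^T+C\xi u^T,\\
w_0M(u,v)w_2^{-1}&=\lambda_1(\rho/\rho')\,uv^T+\lambda_1(\rho'/\rho)\big((u\cdot v)1_n-vu^T\big).
\end{align*}
It remains to multiply out:
\begin{multline*}
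\sum_k(Au_k+Bue_k^T+Ce_ku^T)(A'v_k+B've_k^T+C'e_kv^T)=(AA'+CB')(u\cdot v)1_n\\
+(AB'+CA')vu^T+(AC'+BA'+BB'+CC'+nBC')uv^T.\qedhere
\end{multline*}
\end{proof}

We record the special values needed in the next section. For $\lambda>0$ put
\[
r=\lambda^{m-1},\qquad I=\cI(1,\lambda),\qquad J=\int_0^1\frac{s\,ds}{(s+(1-s)\lambda)^{m+1}},\qquad\eta=(1-\lambda)J .
\]
Then $J=\cJ(1,1,\lambda)$. Direct integration and an integration by parts give
\begin{equation}\label{IJ}
(m-1)(1-\lambda)I=1/r-1,\qquad m\eta=I-1 .
\end{equation}
Write $\chi_\lambda=\chi(1,\lambda,1)$. For each of our functions, homogeneity gives $\chi(\lambda,1,\lambda)=\chi_{1/\lambda}/r$.

\begin{lemma}\label{values}
We have
\begin{align*}
r\phi_\lambda&=\tfrac12\lambda J(1+r)^2-1,& r\alpha_\lambda&=\tfrac12\eta(2\lambda-1-r^2)-(1-\lambda),\\
r\beta_\lambda&=-\eta(r+\lambda)-\lambda,&\gamma_\lambda&=\eta(1+r)-r(1-\lambda)I+r .
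\end{align*}
Consequently
\begin{align}
r(\beta_\lambda+\gamma_\lambda)&=-(\eta+1)(\lambda-r^2)-r^2(1-\lambda)I,\label{bg}\\
r\tau_\lambda&=\eta\big((n-1)\lambda-m-(m-1)r^2\big)-(n-1)(1-\lambda)-(1-r^2)-r^2(1-\lambda)I.\label{tau}
\end{align}
Furthermore,
\begin{equation}\label{kappa}
\phi(1,1,\lambda)=\sqrt{\lambda/r}\,\big(J(1+r)-rI\big),\qquad\kappa:=(\beta+\gamma)(1,1,\lambda)=\frac{(1-\lambda r)(1-r)}{m(1-\lambda)r^{3/2}} .
\end{equation}
\end{lemma}
\begin{proof}
At $(1,\lambda,1)$ we have $\cI=1$, $\cJ=J$, $\rho^2=r$, $\rho'=1/\rho$, $x'=x$, $A'=A$, $B'=C$ and $C'=B$. At $(1,1,\lambda)$ we have $\cI=I$, $\cJ=J$, $\rho=1$, $\rho'^2=r$, $x=A=2$ and $B=C=0$; in particular $\kappa=(I-\eta)(1-r)/\sqrt r$. Now substitute and use \eqref{IJ}.
\end{proof}

\section{Positive curvature on noncommutative tori}\label{secsign}

\begin{theorem}\label{sign}
Consider the metrics $g=e^{-2h}1_n$ on $\T^n_\theta$.
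\begin{enumerate}
\item[(i)] If $n\leq4$ and $R\geq0$, then $h$ is constant. If $n\geq5$, there is an $h$ with $R>0$ if and only if some entry of $\theta$ is not an integer.
\item[(ii)] If $n\leq24$ and $\tr\Ric\geq0$, then $h$ is constant. If $n\geq25$ and some entry of $\theta$ is irrational, there is an $h$ with $\tr\Ric>0$.
\item[(iii)] If $n\geq30$ and some entry of $\theta$ is irrational, there is an $h$ with $\Ric>0$.
\item[(iv)] For every $n$, if $\tr\Ric\leq0$, and in particular if $\Ric=0$, then $h$ is constant.
\end{enumerate}
\end{theorem}

\subsection{Rigidity}

The following lemma plays the role of the maximum principle. By \eqref{gauge} it applies to $\phi$ and $\tau$.

\begin{lemma}\label{maximum}
Let $\chi$ be real, smooth and homogeneous on $(0,\infty)^3$, with $\chi_{001}+\chi_{011}=0$. Let $S=\sum_j\chi(f)[\delta_j,\delta_j]$, and extend $\chi_\lambda/(1-\lambda)$ continuously to $\lambda=1$. If this quotient is negative on $(0,1]$ and $S\geq0$, then $f$ is constant. The same holds if it is negative on $[1,\infty)$ and $S\leq0$.
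\end{lemma}
\begin{proof}
Left and right multiplication by $f$ commute. So there is a positive measure $\mu$ on $(\operatorname{Sp}f)^2$ with
\[
\int a(\lambda_0)b(\lambda_1)d\mu=\sum_j\varphi\big(a(f)\delta_j(f)b(f)\delta_j(f)^*\big).
\]
It is symmetric, because $\delta_j(f)^*=-\delta_j(f)$, and it vanishes only if $f$ is constant. Integration by parts and \eqref{chain} show that
\[
\varphi\Big(\sum_j\psi(f)[\delta_j,\delta_j]\Big)=\int\frac{\psi_{010}-\psi_{011}-\psi_{110}+\psi_{111}}{(\lambda_0-\lambda_1)^2}\,d\mu
\]
for product functions $\psi$, and hence for all smooth $\psi$. The integrand is smooth. Take $\psi=\lambda_0^N\chi$ with $N\in\Z$, symmetrize, and use the hypothesis on $\chi$. We get
\[
\varphi(f^NS)=\frac12\int k_N\,d\mu,\qquad k_N=\frac{\lambda_0^N\chi_{010}+\lambda_1^N\chi_{101}}{(\lambda_0-\lambda_1)^2},
\]
where $k_N$ is smooth, symmetric and homogeneous. Observe that
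\[
k_N(1,\lambda)=\frac{1-\lambda^N}{1-\lambda}\cdot\frac{\chi_\lambda}{1-\lambda}+\lambda^Nk_0(1,\lambda).
\]
In the first case let $\lambda\leq1$ range over the ratios of points of $\operatorname{Sp}f$. On this compact set $\chi_\lambda/(1-\lambda)\leq-c<0$ and $|k_0|\leq C$. For $N>C/c$ we obtain $k_N(1,\lambda)\leq\lambda^N(C-Nc)<0$. So $k_N<0$ on $(\operatorname{Sp}f)^2$. Since $\varphi(f^NS)\geq0$, we conclude that $\mu=0$. In the second case take $\lambda\geq1$ and $N<-C/c$. Bernoulli's inequality gives $k_N(1,\lambda)\geq\lambda^N(|N|c-C)>0$, and again $\mu=0$.
\end{proof}

\begin{proof}[Proof of the rigidity statements in Theorem \ref{sign}]
For $n=2,3,4$, the value of $r\phi_\lambda$ is, respectively,
\[
\frac{\lambda^2-1-2\lambda\log\lambda}{(1-\lambda)^2},\qquad\frac{(\sqrt\lambda-1)(\sqrt\lambda+3)}3,\qquad\frac{(\lambda-1)(\lambda+3)}4 .
\]
Each is negative on $(0,1)$ and has a simple zero at $1$. This proves the first half of (i).

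For $\lambda<1$ we have $\eta>0$ and $I\geq1$, so $(1-r^2)+r^2(1-\lambda)I\geq1-r^2\lambda\geq1-\lambda$. Then \eqref{tau} gives
\[
\frac{r\tau_\lambda}{1-\lambda}\leq J\big((n-1)\lambda-m\big)-n .
\]
For $n\leq24$ the right side is negative on $(0,1]$, by Lemma \ref{numerical}. This proves the first half of (ii).

For $\lambda>1$ we have $-1<\eta<0$ and $r\geq1$. The first term of \eqref{tau} is then at least $-(n-1)(\lambda-1)$, so
\begin{equation}\label{taupos}
\tau_\lambda\geq r(\lambda-1)I>0\qquad(\lambda>1).
\end{equation}
This proves (iv).
\end{proof}

\subsection{Metrics defined by a projection}

Let $p\in\A$ be a projection, and put $p_0=p$ and $p_1=1-p$. We take
\[
f=p_0+\lambda p_1,\qquad 0<\lambda<1,
\]
so the subscripts $0$ and $1$ now stand for the values $1$ and $\lambda$. Set $Q^a_{ij}=p_a\delta_i(p)^*\delta_j(p)p_a$ and $Z_{ij}=p_0\delta_i\delta_j(p)p_1$.

\begin{lemma}\label{blocks}
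With respect to $1=p_0+p_1$, the selfadjoint element $(4\pi)^m\Ric$ is
\[
\sum_{i,j}\begin{pmatrix}(\Phi^{ij}_{010}-\Phi^{ij}_{000})Q^0_{ij}&-\Phi^{ij}_{001}Z_{ij}\\ \ast&(\Phi^{ij}_{101}-\Phi^{ij}_{111})Q^1_{ij}\end{pmatrix}.
\]
The same formula with $\delta_{ij}\phi$ or $\delta_{ij}\tau$ in place of $\Phi^{ij}$ gives $(4\pi)^mR$ or $(4\pi)^m\tr\Ric$.
\end{lemma}
\begin{proof}
By definition, $\Phi^{ij}(f)[\delta_i,\delta_j]=\sum_{a,b,c}\Phi^{ij}_{abc}\,p_a\delta_i(p_b\delta_j(p_c))$. Put $D_b=\Phi_{0b0}-\Phi_{0b1}$. The terms with $a=0$ add up to
\[
(D_0^{ij}-D_1^{ij})\,p\,\delta_i(p)\delta_j(p)+D_0^{ij}\,p\,\delta_i\delta_j(p).
\]
Differentiating $p^2=p$ gives $p\delta_i(p)\delta_j(p)=-Q^0_{ij}$ and $p\delta_i\delta_j(p)p=Q^0_{ij}+Q^0_{ji}$. After summation over $i,j$, the coefficient of $Q^0_{ij}$ is $D_1^{ij}+D_0^{ji}$. By \eqref{gauge} this is $\Phi^{ij}_{010}-\Phi^{ij}_{000}$. The coefficient of $Z_{ij}$ is $D_0^{ij}$, and $\Phi^{ij}_{000}$ drops out because it is antisymmetric in $i,j$. Exchanging $p_0$ and $p_1$ gives the last block.
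\end{proof}

We need projections for which $Q^a$ and $Z$ are known. We obtain them from matrix subalgebras on which the derivations are almost inner. In a matrix algebra, $P_j$ denotes the $j$th diagonal matrix unit, or zero if $j$ exceeds the size. In a direct sum it denotes the sum of these elements.

\begin{proposition}\label{embed}
Suppose that $\theta$ has an irrational entry, and let $2\leq q\leq n-1$. Along a sequence of integers $N\to\infty$ there are unital $*$-homomorphisms $\pi_N:M_q(\C)\oplus M_{q+1}(\C)\to\A$ such that, in norm and for each $b$,
\[
\delta_j\pi_N(b)=N\pi_N([P_j,b])+O(1),\qquad\delta_i\delta_j\pi_N(b)=N^2\pi_N([P_i,[P_j,b]])+O(N).
\]
\end{proposition}
\begin{proof}
Two of the generators generate an irrational rotation algebra, with angle $\vartheta$ say. Its trace is an order isomorphism of $K_0$ onto $\Z+\vartheta\Z$, and its projections satisfy cancellation \cite{PV,Ri1,Ri2}. Choose $y\in\Z+\vartheta\Z$ with $1/(q+1)<y<1/q$. Then
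\[
1=q\big((q+1)y-1\big)+(q+1)(1-qy),
\]
and both classes in parentheses are positive. Hence $1$ is an orthogonal sum of $q$ equivalent projections and $q+1$ further equivalent projections. This gives two orthogonal systems of matrix units whose diagonals add up to $1$. They can be taken in $\A$, which is dense and stable under holomorphic functional calculus. We treat one system $(e_{ab})$, and write $e=e_{11}$; the other is handled in the same way.

By Dirichlet's theorem there are $N\to\infty$ with $N\theta\to0$ modulo integer matrices. Then $e^{(a)}=U_a^NeU_a^{-N}$ tends to $e$ in the Fr\'echet topology of $\A$. For large $N$,
\[
c_a=e\,e^{(a)}\big(e^{(a)}e\,e^{(a)}+1-e^{(a)}\big)^{-1/2}
\]
is a partial isometry from $e^{(a)}$ to $e$, and $c_a\to e$ in $\A$. Put $v_a=e_{a1}c_aU_a^N$. Then $v_a^*v_b=\delta_{ab}e$ and $v_av_a^*=e_{aa}$. So the elements $v_av_b^*$ are matrix units with the same diagonal, and we use them to define $\pi_N$. The derivatives of $e_{a1}c_a$ stay bounded. Hence $\delta_j(v_a)=N\delta_{aj}v_a+O(1)$ and $\delta_i\delta_j(v_a)=N^2\delta_{ai}\delta_{aj}v_a+O(N)$. The Leibniz rule completes the proof.
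\end{proof}

In a summand $M_d(\C)$, $d\in\{q,q+1\}$, let $\bar p$ be the rank one projection all of whose entries are $1/d$. Let $p$ be the image under $\pi_N$ of the sum of these two projections. Put $b_j=\bar pP_j(1-\bar p)$. Then $[P_j,\bar p]=b_j^*-b_j$, $\sum b_j=0$ and $\|b_j\|^2\leq1/d$. Let $\Pi$ be the orthogonal projection of $\C^n$ onto the vectors that are supported in the first $d$ coordinates and have sum zero. For $i,j\leq d$ we have $\bar pP_i\bar p=\bar p/d$, $P_i\bar pP_i=P_i/d$ and
\[
\bar p\,[P_i,[P_j,\bar p]]\,(1-\bar p)=\delta_{ij}b_i-(b_i+b_j)/d .
\]
Therefore, up to errors $O(1/N)$, the elements $N^{-2}Q^a_{ij}$ and $N^{-2}Z_{ij}$ are the images under $\pi_N$ of
\begin{equation}\label{model}
\bar Q^0_{ij}=\frac{\Pi_{ij}}d\,\bar p,\qquad\bar Q^1_{ij}=b_i^*b_j,\qquad\bar Z_{ij}=\sum_l\Pi_{il}\Pi_{jl}b_l .
\end{equation}
The matrix $\bar Z$ is $\Pi\operatorname{diag}(b_l)\Pi$. We obtain
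\begin{equation}\label{modelfacts}
\sum_j\bar Q^0_{jj}=\frac{d-1}d\,\bar p,\qquad\sum_j\bar Q^1_{jj}=\frac{1-\bar p}d,\qquad\sum_j\bar Z_{jj}=0,\qquad\|\bar Z\|^2\leq\frac1d .
\end{equation}

\subsection{Scalar curvature}

\begin{lemma}\label{moving}
If $n\geq3$ and some entry of $\theta$ is not an integer, there is a projection $p\in\A$ with $\sum_j\delta_j(p)^*\delta_j(p)>0$.
\end{lemma}
\begin{proof}
The sum equals $\sum_j(Q^0_{jj}+Q^1_{jj})$. If $\theta$ has an irrational entry, use \eqref{modelfacts} with $q=2$ and $N$ large.

Otherwise let $N$ be a common denominator of the entries of $\theta$. We may assume that $\theta_{12}$ has denominator $q\geq2$ in lowest terms. The smooth subalgebra generated by $U_1,U_2,U_3^N,\dots,U_n^N$ is the algebra of sections of a flat $M_q(\C)$-bundle over $\T^n$, pulled back from $\T^2$. On it, each $\delta_j$ is a nonzero multiple of the $j$th covariant derivative. Let $k=\lfloor q/2\rfloor$. The associated bundle of rank $k$ projections has simply connected fibres. So it has a smooth section over $\T^2$, and hence over $\T^n$.

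The 1-jet of a section at a point consists of a projection $p$ and $n$ arbitrary linear maps $\ker p\to\operatorname{ran}p$. The sum in the lemma is singular at this point exactly when these maps, or their adjoints, have a common kernel. Since $q\leq3k$, these two determinantal conditions have complex codimensions
\[
nk-(q-k)+1\geq n-1,\qquad n(q-k)-k+1\geq n .
\]
Their real codimension thus exceeds $n$. By Thom's jet transversality theorem \cite{EM}, a generic section avoids them.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sign}(i)]
If $\theta$ is integral, the torus is commutative and $R>0$ is impossible \cite{GL}. Otherwise fix $p$ as in Lemma \ref{moving}, with $\sum\delta_j(p)^*\delta_j(p)\geq c>0$, and let $\lambda\to0$. Since $m>2$, we have $\lambda/r\to\infty$. By \eqref{IJ}, $J\sim1/(m(m-1)r)$, while the value of $J$ at $1/\lambda$ is asymptotic to $\lambda/m$. Lemma \ref{values} then gives
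\[
\phi_{010}\sim\frac{\lambda}{2m(m-1)r^2},\qquad\phi_{101}\sim\frac1{2mr^2},\qquad\phi_{001}^2=O(\lambda r^{-3}).
\]
By Lemma \ref{blocks}, the diagonal blocks of $(4\pi)^mR$ are at least $c\phi_{010}$ and $c\phi_{101}$. The off-diagonal block has norm $O(|\phi_{001}|)$. As $\phi_{001}^2/(\phi_{010}\phi_{101})=O(r)\to0$, we have $R>0$ for small $\lambda$.
\end{proof}

\subsection{The Ricci density}

From now on $\lambda=4/7$. The number $\eta=(1-\lambda)J$ increases with $n$, and \eqref{IJ} gives
\begin{equation}\label{numbers}
\begin{aligned}
&1/r=623.6\ldots,&&\eta=10.02\ldots&&(n=25),\\
&1/r=2526.5\ldots,&&\eta=27.99\ldots&&(n=30).
\end{aligned}
\end{equation}
For $n\geq25$ and $0\leq l\leq n$, put $T_l=r(l\alpha_\lambda+\beta_\lambda+\gamma_\lambda)$. In Lemma \ref{values} and \eqref{bg}, the negative terms containing $r^2$ contribute at least $-r^2(m\eta+I)\geq-2r^2I\geq-r$. Hence
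\begin{equation}\label{Tl}
T_l\geq\frac{l(\eta-6)-8(\eta+1)}{14}-r .
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{sign}(ii)]
For $n\geq25$ we have $\eta>10$. So \eqref{Tl} gives $r\tau_\lambda=T_n\geq(17\eta-158)/14-r>0$. Also $\tau_{1/\lambda}>0$ by \eqref{taupos}. Take the projection of \eqref{model} with $q=2$. By Lemma \ref{blocks} and \eqref{modelfacts}, $N^{-2}(4\pi)^m\tr\Ric$ is, up to $O(1/N)$, the image under $\pi_N$ of
\[
\frac{d-1}d\,\tau_\lambda\,\bar p+\frac{\tau_{1/\lambda}}{dr}\,(1-\bar p)>0 .
\]
So $\tr\Ric>0$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}(iii)]
Take the projection of \eqref{model} with $q=n-1$, so that $d\in\{n-1,n\}$. As above, it suffices to show that the block matrix of Lemma \ref{blocks} is positive and invertible when $\bar Q^a$ and $\bar Z$ are inserted. For a matrix $Q=(Q_{ij})$, write $Q^t=(Q_{ji})$. By Theorem \ref{conformal},
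\[
\sum\Phi^{ij}Q_{ij}=\alpha\,(\tr Q)1_n+\beta Q^t+\gamma Q .
\]
At $(1,1,1)$ we have $(\alpha,\beta,\gamma)=(0,-1,1)$.

\emph{The upper block.} It equals $d^{-1}\big((d-1)\alpha_\lambda+(\beta_\lambda+\gamma_\lambda)\Pi\big)\bar p$. By \eqref{bg}, $\beta_\lambda+\gamma_\lambda<0$, so this block is at least $T_{d-1}/(dr)$. Since $d-1\geq28$ and $\eta>27.9$, \eqref{Tl} gives
\[
T_{d-1}\geq(20\eta-176)/14-r>27 .
\]

\emph{The lower block.} It equals $\hat\alpha(\tr\bar Q^1)1_n+\hat\beta(\bar Q^1)^t+\hat\gamma\bar Q^1$, where
\[
(\hat\alpha,\hat\beta,\hat\gamma)=r^{-1}(\alpha_{1/\lambda},\ \beta_{1/\lambda}+1,\ \gamma_{1/\lambda}-1).
\]
Let $-\zeta$ be the value of $\eta$ at $1/\lambda$. By \eqref{IJ}, the value of $I$ at $1/\lambda$ is at most $4/(3(m-1))\leq2/21$. Hence $19/21\leq m\zeta<1$. Lemma \ref{values} gives
\[
\hat\alpha=\frac\zeta2\Big(\frac1{r^2}+1-\frac2\lambda\Big)+\frac1\lambda-1,\qquad\hat\beta=\zeta\Big(\frac1r+\frac1\lambda\Big)+\frac1r-\frac1\lambda,\qquad r\hat\gamma\geq\frac{1-\zeta}r-1-\zeta .
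\]
In particular $\hat\beta,\hat\gamma>0$. We have $\bar Q^1\geq0$. Also $(\tr\bar Q^1)1_n+(\bar Q^1)^t\geq0$, because its quadratic form at $(z_1,\dots,z_n)$ is $\frac12\sum_{i,j}\|b_iz_j+b_jz_i\|^2$. By \eqref{modelfacts}, the lower block is therefore at least $(\hat\alpha-\hat\beta)/d$. Now
\[
\hat\alpha-\hat\beta=\frac\zeta2\Big(\frac1r-1\Big)^2+\frac{2(1-\zeta)}\lambda-1-\frac1r\geq\frac\zeta2\Big(\frac1r-1\Big)^2-\frac1r .
\]
For $n\geq30$, \eqref{numbers} gives $r<1/2500$ and $nr<0.012$. Thus
\[
nr^2(\hat\alpha-\hat\beta)\geq m\zeta(1-r)^2-nr>0.89 .
\]

\emph{The off-diagonal block.} Since $\bar Z$ is symmetric and has trace zero, this block is $-\kappa\bar Z$. Its squared norm is at most $\kappa^2/d$. By \eqref{kappa},
\[
nd\,r^3\kappa^2\leq\frac{n^2}{m^2(1-\lambda)^2}=\frac{196}9<22 .
\]

Since $27\cdot0.89>22$, the three estimates give
\[
\frac{T_{d-1}}{dr}\cdot\frac{\hat\alpha-\hat\beta}d>\frac{\kappa^2}d .
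\]
The product of the lower bounds for the diagonal blocks thus exceeds the squared norm of the off-diagonal block. The block matrix is positive and invertible, and $\Ric>0$ for large $N$.
\end{proof}

\begin{remark}
The metrics constructed here have $h=\frac12(\log\lambda)(1-p)$. In the commutative case $p$ is $0$ or $1$, and they are flat. The gap between (ii) and (iii) comes from the off-diagonal block, which is absent from the trace. We do not know whether $\Ric>0$ can occur for a conformally flat metric when $25\leq n\leq29$, or for other metrics in lower dimensions.
\end{remark}

\begin{appendices}

\section{Computations}\label{appnum}

\begin{lemma}\label{numerical}
For $2\leq n\leq24$ and $0<\lambda\leq1$ we have $J\,((n-1)\lambda-m)<n$.
\end{lemma}
\begin{proof}
The claim is $J\,((1-1/n)\lambda-1/2)<1$. Both factors increase with $n$, and the first is positive. So it suffices to prove $J\,(23\lambda-12)<24$ for $n=24$ and $12/23\leq\lambda\leq1$.

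If $\lambda\geq0.9$, then $J\leq\frac12(0.9)^{-13}<2$, and $J\,(23\lambda-12)<22$. If $\lambda\leq0.9$, then \eqref{IJ} gives
\[
J\,(23\lambda-12)\leq E(\lambda):=\frac{23\lambda-12}{132\,\lambda^{11}(1-\lambda)^2}.
\]
The derivative of $E$ has the sign of $138\lambda^2-193\lambda+66$, whose smaller root lies in $(0.595,0.596)$. The maximum of $E$ on $[12/23,0.9]$ is attained at this root or at $0.9$. We have $E(0.9)<22$. At the root,
\[
E\leq\frac{1.708}{132\,(0.595)^{11}(0.404)^2}<23.97 .\qedhere
\]
\end{proof}

\section{Functions in dimension three}\label{appthree}

Let $n=3$ and $(\lambda_0,\lambda_1,\lambda_2)=(1,y^2,w^2)$, where $w=yz$. The functions of Theorem \ref{conformal} become
\begin{align*}
\phi&=\frac{2(1+y+w-3z)}{3\sqrt w\,(1+w)},&\alpha&=\frac{2\big((1+y+w)(y-1)(z-1)+3y(y-z)\big)}{3y\sqrt w\,(1+w)},\\
\beta&=-\frac{2\big((1+w)^2-y(1+w)+y^2\big)}{3y\sqrt w\,(1+w)},&\beta+\gamma&=\frac{2(2y-1-w)(1+w+w^2)}{3w^{3/2}(1+w)}.
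\end{align*}
The conformal formulas of \cite[Section 3]{DGK} are written in terms of $\log k=h/2$. Their variables $s,t$ are six times the increments of $\log k$, so $y=e^{s/3}$ and $z=e^{t/3}$. With this change of variables, Corollary \ref{functional} gives the functions $K,F,H,T,W,S$ of that paper as follows:
\begin{gather*}
K=\frac{3\phi_{001}}{4s}=\frac{\alpha_{001}}{2s},\qquad F=-\frac{3(\beta+\gamma)_{001}}{4s},\qquad S=-\frac9{2st}\Big(\beta_{012}+\frac{s\gamma_{002}-t\beta_{002}}{s+t}\Big),\\
H=\mathcal H\phi,\qquad H-T=\mathcal H\alpha,\qquad W=-\mathcal H(\beta+\gamma),
\end{gather*}
where $\mathcal H\chi=\frac9{2st}\big(\chi_{012}+\frac{s-t}{s+t}\chi_{002}\big)$. For instance, $K(s)=(1-e^{s/3})/(s(e^{s/6}+e^{s/2}))$.

The second family in \eqref{families} corresponds to $G(h)=\operatorname{diag}(e^{2h},e^{2h},1)$. Take $G_0=1_3$ and $G_1=\operatorname{diag}(e^s,e^s,1)$. Theorem \ref{commuting} gives, for example,
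\[
\frac{\phi^{33}_{001}}{4s}=\frac{1-e^{2s}+2se^s}{4se^{s/2}(e^s-1)^2},\qquad
\frac{(\Phi^{33}_{001})_{33}}{4s}=-\frac1{4e^{s/2}},\qquad
\frac{(\Psi^{13}_{001}+\Psi^{31}_{001})_{31}}{4s}=\frac{e^s-s-1}{4s(e^s-1)} .
\]
These are the functions $K_2$, $-\tilde K_{33}$ and $K_{31}$ of \cite[Section 4]{DGK}.

\end{appendices}

\end{document}
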